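\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\cs}{\mathsf c}
\newcommand{\ds}{\mathsf d}
\newcommand{\bW}{\mathbf W}
\newcommand{\osc}{\operatorname{osc}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Homogenization and Its Failure for Nonlocal Partial Differential Equations with Quasi-Periodic Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study parabolic equations driven by isotropic $\alpha$-stable noise, with a quasi-periodic drift of critical size which need not be a gradient or divergence-free. For $1<\alpha<2$ we prove homogenization, at every strength of the drift, for almost every choice of fewer than $d(1+2/\alpha)$ frequencies. With many frequencies this is false. We construct an arbitrarily small trigonometric polynomial drift with algebraic, hence Diophantine, frequencies which does not homogenize on any time scale or in any moving frame. Such a drift exists for every $1<\alpha<2$ in every dimension. It also exists for Brownian noise in dimension at least two, and the planar diffusion is then subdiffusive.
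\bigskip\\
\textbf{AMS 2020 Mathematics Subject Classification:} 35B27, 60H10, 35R09, 60K37.\\
\textbf{Keywords and Phrases:} Homogenization, nonlocal parabolic PDEs, quasi-periodic media, small divisors, renormalization, anomalous diffusion.
\end{abstract}

\section{Introduction}

Many ordered media, such as quasicrystals and superposed incommensurate lattices, are quasi-periodic but not periodic. For elliptic operators without lower order terms this makes no qualitative difference to homogenization \cite{Koz78,ZKO82}. We ask whether the same is true in the presence of a large drift.

We consider, as $\e\to0$, the bounded mild solution of
\begin{equation}\label{pde}
\begin{cases}
\partial_tu^\e=-(-\Delta)^{\alpha/2}u^\e+\big(\e^{1-\alpha}b+c\big)(\tfrac x\e)\cdot\nabla u^\e+\big(\e^{1-\alpha}e+g\big)(\tfrac x\e)\,u^\e,\\
u^\e(0,x)=u_0(x),\qquad x\in\R^d,
\end{cases}
\end{equation}
together with the stochastic differential equation (SDE)
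\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+dL_t,\qquad \E\,\ee^{i\xi\cdot L_t}=\ee^{-t|\xi|^\alpha}.
\end{equation}
For periodic coefficients and $1<\alpha<2$, Huang, Duan and Song \cite{HDS} homogenized \eqref{pde}, and allowed multiplicative noise as well. Our first theorem replaces periodicity by a rate of almost periodicity. Its assumptions are stated in Section \ref{s2}.

\begin{theorem}\label{pos}
Let $1<\alpha<2$. Under Assumptions \ref{A1} and \ref{A2}, there are constants $\bar b,\bar C\in\R^d$ and $\bar e,\bar E\in\R$, given by \eqref{coef}, such that
\[
\exp(-\e^{1-\alpha}\bar e\,t)\;u^\e\big(t,x-\e^{1-\alpha}\bar b\,t\big)\to \ee^{\bar Et}\,\E\,u_0(x+\bar Ct+L_t),
\]
uniformly in $x\in\R^d$ and locally uniformly in $t\ge0$.
\end{theorem}

No smallness or structure is required of $b$. The theorem covers Lipschitz quasi-periodic coefficients for almost every choice of $M<d(1+2/\alpha)$ basic frequencies, and also the frequency modules of the classical quasicrystals (Example \ref{qp}).

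One would expect the bound on $M$ to be an artifact, at least for analytic coefficients with Diophantine frequencies. Our main result shows that some restriction is necessary. Say that $b$ \emph{homogenizes} if there are $T_\e>0$, $v_\e\in\R^d$ and a L\'evy exponent $\Psi$, with $\operatorname{Re}\Psi>0$ off the origin, such that for every $\xi$
\begin{equation}\label{hom}
\E_x\exp\big(i\xi\cdot[\e(X_{tT_\e}-x)-v_\e t]\big)\to\ee^{-t\Psi(\xi)},
\end{equation}
uniformly in $x$ and locally uniformly in $t$. In the setting of Theorem \ref{pos} this holds with $T_\e=\e^{-\alpha}$.

\begin{theorem}\label{neg}
Let $1<\alpha<2$ and $d\ge1$, or let $\alpha=2$ and $d\ge2$. There is an odd trigonometric polynomial $b:\R^d\to\R^d$, with arbitrarily small supremum norm and with frequencies having algebraic coordinates, such that:
\begin{enumerate}
\item[(i)] $b$ does not homogenize.
\item[(ii)] If $\alpha<2$, $c=e=g=0$ and $u_0(x)=\ee^{ix_1/2}$, then $u^\e$ does not converge pointwise to any function of the form $a(t)u_0(x)$.
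\item[(iii)] If $\alpha=d=2$, then there are $\nu<1/2$ and $C$ such that
\[
\sup_x\P_x\Big(\sup_{t'\le t}|X_{t'}-x|>Kt^{\nu}\Big)\le C/K,\qquad t,K\ge1 .
\]
\end{enumerate}
\end{theorem}

By Liouville's inequality, the frequencies of $b$ satisfy a Diophantine condition. Part (ii) excludes every limit equation with constant coefficients. The omitted case $\alpha=2$, $d=1$ is a true exception: there an odd trigonometric polynomial is the derivative of a bounded potential, and the central limit theorem is classical.

The probabilistic approach to periodic homogenization with a large drift goes back to \cite{BLP78}. For jump processes it was developed in \cite{Fra07,HDS,CCKW21}. All these works use a spectral gap on a torus, which is absent here. The quasi-periodic results known to us concern second order operators with special structure \cite{Koz78,ZKO82}, small perturbations \cite{Koz83}, or one-dimensional walks \cite{Sin99}. In random media, general drifts have been treated for Brownian noise under smallness and isotropy \cite{BK91,SZ06}. For L\'evy noise, see \cite{CWY26} for divergence-free drifts and \cite{Fog98} for physical predictions.

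Homogenization was known to fail for Liouville frequencies \cite{DFS21}, and for drifts assembled from infinitely many scales \cite{BO03,AV25}. We know of no earlier example with Diophantine frequencies and smooth coefficients, even for Brownian noise. Our drift has finitely many Fourier modes, and the equation itself generates the infinitely many scales.

The mechanism is as follows. We choose frequencies $k_j\to0$ such that $k_j-qk_{j+1}$ equals $k_{j+N}$ up to a rotation, where $q$ is a fixed integer and $N$ is large. The modes $k_j$ and $k_{j+1}$ then create an effective drift of frequency $k_{j+N}$. This drift is tiny, but it competes with the noise only on the scale $1/|k_{j+N}|$, where it has gained a large factor $\Lambda^q$. The relative strengths $\gamma_j$ of the modes satisfy
\[
\gamma_{j+N}\approx\kappa_0\Lambda^q\,\gamma_j\gamma_{j+1}^q .
\]
This recursion has a fixed point of order $1/\Lambda$. Since the fixed point is small, convergent expansions control all scales.

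The elimination of scales that we use is a version of the smooth Feshbach map \cite{BCFS03}; compare \cite{BGK99}. The orbit we find is analogous to the critical fixed point in the breakup of invariant tori \cite{Koc04}. Theorem \ref{pos} uses the modulus of almost periodicity of \cite{She15}, and an argument in the spirit of asymptotic coupling \cite{HMS11}.

We treat additive noise only. The amplitudes in Theorem \ref{neg} are finely tuned, and we do not know whether homogenization fails on an open set of drifts. We also do not determine the least number of frequencies for which it can fail.

We write $\|f\|_0=\sup|f|$ and $\osc f=\sup f-\inf f$. The letter $C$ denotes positive constants which may change between occurrences, and $f\asymp g$ means $C^{-1}g\le f\le Cg$.

Section \ref{s2} contains the assumptions, and Section \ref{s3} the ergodic estimates behind Theorem \ref{pos}. Section \ref{s4}, which is independent of both, constructs the drift of Theorem \ref{neg}. The theorems are proved in Section \ref{s5}. A combinatorial lemma is proved in the appendix.

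\section{Preliminaries and general assumptions}\label{s2}

In this section and the next, $1<\alpha<2$.

\begin{assumption}\label{A1}
The functions $b,c$ are bounded and Lipschitz. The functions $e,g,u_0$ are bounded and uniformly continuous.
\end{assumption}

With $F=(b,c,e,g)$, define
\[
\ds(x,y)=\|F(x+\cdot)-F(y+\cdot)\|_0,\qquad \varrho(R)=\sup_{y}\inf_{|z|\le R}\ds(y,z).
\]

\begin{assumption}\label{A2}
There is $\theta>\alpha/2$ such that $\varrho(R)\le CR^{-\theta}$ for $R\ge1$.
\end{assumption}

\begin{example}\label{qp}
Let $F(x)=F_0(\Omega x)$, where $F_0$ is Lipschitz on $\R^M/2\pi\Z^M$ and $\Omega$ is an $M\times d$ matrix. Suppose that $|\Omega^Tn|\ge C^{-1}|n|^{-\tau}$ for $0\ne n\in\Z^M$. Then Assumption \ref{A2} holds if $\tau<2/\alpha$.

Indeed, take smooth probability densities $\varphi$ and $w$ supported in the unit balls of $\R^M$ and $\R^d$. Let $\tau'>\tau$ and $R=\eta^{-\tau'}$. By rapid decay, $\sum_{n\ne0}|\hat\varphi(\eta n)\hat w(R\Omega^Tn)|\to0$ as $\eta\to0$. So for small $\eta$, every translate of the periodization of $\varphi(\cdot/\eta)$, evaluated at $\Omega Rz$, has positive integral against $w(z)dz$. Thus $\{\Omega z:|z|\le R\}$ is $\eta$-dense in the torus, and $\varrho(R)\le CR^{-1/\tau'}$.

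By the Borel--Cantelli lemma, any positive $\tau>M/d-1$ works for almost every $\Omega$. This gives the range $M<d(1+2/\alpha)$. Multiplying by the Galois conjugate shows that $\tau=1$ works when the frequencies have coordinates in a real quadratic field, in some basis of $\R^d$. This includes the pentagonal, octagonal, dodecagonal and icosahedral modules.
\end{example}

Let $h_t$ be the density of $L_t$. For a bounded drift, the transition density satisfies
\begin{equation}\label{hk}
p_t(x,y)\asymp h_t(y-x),\qquad |\nabla_xp_t(x,y)|\le Ct^{-1/\alpha}h_t(y-x),\qquad t\le1;
\end{equation}
see \cite{BJ07} and \cite[Theorem 1.5]{CZ18}. These bounds come from the Duhamel series, so the constants depend only on $d$, $\alpha$ and the supremum of the drift.

\begin{lemma}\label{pinsker}
The semigroups of two bounded Lipschitz drifts $b',b''$ satisfy
\[
\|P'_tf-P''_tf\|_0\le C\sqrt{1+t}\,\|b'-b''\|_0\osc f,
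\]
where $C$ depends only on $d$, $\alpha$ and a bound for the drifts.
\end{lemma}

\begin{proof}
Duhamel's formula and \eqref{hk} give $|p'_t-p''_t|\le C\|b'-b''\|_0\,p''_t$ for $t\le1$. So a time step of length at most one has relative entropy at most $C\|b'-b''\|_0^2$. Add the entropies of $\lceil t\rceil$ steps and apply Pinsker's inequality.
\end{proof}

\section{SDEs with almost periodic drift}\label{s3}

For $\kappa\in[0,1]$, let $X$ solve \eqref{sde} with drift $b+\kappa c$. Let $P^\kappa_t$ be its semigroup, and $P_t=P^0_t$. Let $[f]$ be the least constant such that $|f(x)-f(y)|\le[f]\ds(x,y)$. Let $\mathcal C$ be the uniform closure of the bounded functions with $[f]<\infty$. This is an algebra, it contains the components of $F$, and it is stable under convolution with integrable kernels. Fix $\beta\in(1/2,1)$ with $\beta<\theta/\alpha$. All constants are uniform in $\kappa$.

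\begin{proposition}\label{erg}
There is a positive linear functional $\mu_\kappa$ on $\mathcal C$, invariant under $P_t^\kappa$, such that
\[
\|P^\kappa_tf-\mu_\kappa(f)\|_0\le C(1+t)^{-\beta}(\|f\|_0+[f]).
\]
\end{proposition}

\begin{proof}
Translating the starting point by $z$ amounts to translating both $f$ and the drift. Hence Lemma \ref{pinsker} gives
\begin{equation}\label{sens}
[P^\kappa_tf]\le[f]+C\sqrt{1+t}\,\osc f .
\end{equation}
Put $O(t)=\osc P^\kappa_tf$, which is nonincreasing, and $K(t)=\osc f+\sup_{s\le t}[P^\kappa_sf]$.

Let $J$ be convolution with the law of a jump of $L$ conditioned to have size at least $R$. This law and its translate by any $|z|\le R$ have a common part of mass at least $c_0>0$, where $c_0$ does not depend on $R$. Given $x$ and $y$, choose $|z|\le R$ with $\ds(x,y+z)\le CR^{-\theta}$. Comparing $Jf(x)$ with $Jf(y+z)$, and the latter with $Jf(y)$, we obtain
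\[
\osc Jf\le(1-c_0)\osc f+CR^{-\theta}[f].
\]
Such a jump occurs before time $R^\alpha$ with a positive probability that does not depend on $R$. Its size is independent of the preceding motion. Conditioning on the first such jump therefore gives, for some $c_1>0$,
\[
O(t)\le(1-c_1)O(t-R^\alpha)+CR^{-\theta}K(t).
\]
Iterate this $n=\lceil\log^2t\rceil$ times with $R^\alpha=t/n$. The result is $O(t)\le Ct^{-\beta}K(t)$ for $t\ge1$. By \eqref{sens},
\[
K(2t)\le K(t)+C\sqrt t\,O(t)\le(1+Ct^{1/2-\beta})K(t).
\]
Since $\beta>1/2$, we get $\sup_tK(t)\le CK(1)$. Thus $P^\kappa_tf$ converges to a constant $\mu_\kappa(f)$ at the stated rate. The functional extends to $\mathcal C$ by continuity.
\end{proof}

\begin{lemma}\label{fluct}
Let $f$ be bounded with $[f]<\infty$, and let $A_t=\int_0^t(f(X_s)-\mu_\kappa(f))ds$. Then $\P_x(|A_t|\ge nC\sqrt t)\le2^{-n}$ for all $x$, $t>0$ and integers $n\ge1$.
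\end{lemma}

\begin{proof}
By Proposition \ref{erg}, $|\E_xA_t|\le Ct^{1-\beta}$. For $V(t)=\sup_x(\E_xA_t^2/t)^{1/2}$, the Markov property gives $V(2t)^2\le V(t)^2+CV(t)t^{1/2-\beta}$. So $V$ is bounded. By Ottaviani's inequality, $\sup_x\P_x(\sup_{s\le t}|A_s|\ge C\sqrt t)\le1/2$ for large $C$. Since $A$ is continuous, the strong Markov property finishes the proof.
\end{proof}

\begin{lemma}\label{resp}
If $f$ is bounded and $[f]<\infty$, then
\[
\lim_{\kappa\to0}\frac{\mu_\kappa(f)-\mu_0(f)}\kappa=\mu'(f):=\lim_{T\to\infty}\int_0^T\mu_0(c\cdot\nabla P_sf)\,ds,
\]
and both limits exist.
\end{lemma}

\begin{proof}
By invariance, Lemma \ref{pinsker} and Proposition \ref{erg}, for $t\ge1$,
\[
|\mu_\kappa(P_tf)-\mu_\kappa(P_{2t}f)|=|\mu_\kappa((P_t^\kappa-P_t)P_tf)|\le C\kappa t^{1/2-\beta}.
\]
Summing over $t=T,2T,4T,\dots$ gives $|\mu_\kappa(P_Tf)-\mu_0(f)|\le C\kappa T^{1/2-\beta}$. In particular $\mu_\kappa\to\mu_0$ on $\mathcal C$. The Duhamel series for $\nabla P_sf$ consists of convolutions and products, so $c\cdot\nabla P_sf\in\mathcal C$. Duhamel's formula and invariance now yield
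\[
\frac{\mu_\kappa(f)-\mu_0(f)}\kappa=\int_0^T\mu_\kappa(c\cdot\nabla P_sf)\,ds+O(T^{1/2-\beta}).
\]
Let $\kappa\to0$, using \eqref{hk} for domination, and then let $T\to\infty$.
\end{proof}

\section{Nonlocal Poisson equation with a resonant drift}\label{s4}

We work in the lowest dimension, and treat two cases together.
\begin{itemize}
\item Case I: $1<\alpha<2$, $E=\R$, $\zeta=1$ and $U=\{\pm1\}$.
\item Case II: $\alpha=2$, $E=\mathbb C\cong\R^2$, $\zeta=\ee^{i\pi/3}$, and $U$ is the group of sixth roots of unity.
\end{itemize}
A dot denotes the Euclidean scalar product of $E$. Put $s=\alpha-1$. Fix an even integer $q\ge100$, so large in Case I that $4q^{s-1}\le1/3$. Put $\delta=q^{-3}$ and $\vartheta=1-\delta$.

The remaining parameter $N$ is a large even integer. In this section constants depend only on $\alpha$ and $q$. The symbol $o(\cdot)$ refers to $N\to\infty$, uniformly in all other indices.

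\subsection{Frequencies and words}

Let $r\in[1/(2q),2/q]$ solve $qr=|1-\zeta r^N|$. Then $r$ is algebraic and $qr=1+O(r^N)$. For $j\in\Z$ put
\[
k_{2j}=r^{2j},\qquad k_{2j+1}=r^{2j}(1-\zeta r^N)/q .
\]
Then $|k_j|=r^j$ and $k_j=r^j(1+O(r^N))$. With $\zeta_j=\zeta$ for even $j$ and $\zeta_j=\bar\zeta$ for odd $j$,
\begin{equation}\label{rel}
k_j-qk_{j+1}=\zeta_jk_{j+N}.
\end{equation}
The points $uk_j$ with $u\in U$ are called \emph{letters}. Let $\Gamma$ be the additive group they generate, and set
\[
\Gamma_n=\{m\in\Gamma:|m|\le6r^n\},\qquad \Lambda=r^{-sN/q}.
\]
Note that $\Lambda$ grows exponentially with $N$.

At \emph{stage} $n$, the letter $uk_j$ has \emph{depth} $t=(j-n+2)/N$. A \emph{word} is a nonempty finite list of letters of nonnegative depth. If their depths are $t_i$, its \emph{cost} is
\[
\sum_i(1+t_i)+\psi(\max_it_i),\qquad \psi(t)=(q-\tfrac98)t+q(t-1)_+ .
\]
Let $\cs_n(m)$ be the least cost of a word with sum $m\in\Gamma$. This function is subadditive, and $\cs_n(0)=2$. A single letter of depth $t\le1$ costs $1+(q-\frac18)t$. The letters $uk_j$ with $n\le j\le n+N-2$ are said to be \emph{stored} at stage $n$. They are the letters in $\Gamma_n$ of depth at most one.

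\begin{lemma}\label{words}
The following hold at every stage $n$, for $N$ large.
\begin{enumerate}
\item[(a)] If $m\in\Gamma_{n+1}$, then $\cs_{n+1}(m)\le\cs_n(m)$. If moreover $m$ is nonzero and not stored at stage $n$, then $\cs_{n+1}(m)\le\cs_n(m)-(q+\frac78)/N$.
\item[(b)] Let $k_j$ have depth $t\le1+1/N$. Every word with at least two letters and sum $k_j$ costs at least $\frac32+qt$, except possibly the $(q+1)$-letter word $\bar\zeta_j(k_{j-N}-qk_{j-N+1})$.
\item[(c)] Let $k_j$ have depth in $[0,\frac12]$. Let $m=\mu k_j-\nu k_{j+1}$, where $\mu\in\{0,1\}$, $0\le\nu\le q$ and $\ell=\mu+\nu\ge1$. A word with sum $m$ and cost less than $\ell+\frac12$ either consists of $\mu$ letters $k_j$ and $\nu$ letters $-k_{j+1}$, or is the single letter $\zeta_jk_{j+N}$, with $\ell=q+1$. Moreover, $m$ is not a letter if $2\le\ell\le q$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app}.

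\subsection{Elimination of scales}

Given $A_0,\dots,A_{N-1}\in E$, let
\begin{equation}\label{drift}
b(x)=\sum_{j=0}^{N-1}\sum_{u\in U}uA_j\sin(uk_j\cdot x).
\end{equation}
Put $W_0(uk_j;\xi)=uA_j$ for $0\le j<N$, and $W_0(m;\xi)=0$ for all other $m$. Then
\[
b\cdot\nabla\ee^{i\xi\cdot x}=\sum_m(W_0(m;\xi)\cdot\xi)\,\ee^{i(\xi+m)\cdot x}.
\]

Let $\chi$ be smooth and radial, with values in $[0,1]$, equal to $1$ for $|\xi|\le2$ and to $0$ for $|\xi|\ge3$. For $n\ge1$ put $\chi_n=\chi(r^{-n}\cdot)$ and $D_n=\{|\xi|\le3r^n\}$. Put $\chi_0=1$ and $D_0=E$.

The state at stage $n$ consists of a number $Z_n>0$, with $Z_0=1$, and of $C^2$ functions $W_n(m)=W_n(m;\cdot):D_n\to E$, for $m\in\Gamma_n$. They satisfy $W_n(um;u\xi)=uW_n(m;\xi)$, so that $W_n(0;0)=0$. We use the norm
\[
|w|_n=\frac1{Z_nr^{ns}}\sum_{l=0}^2\frac{r^{nl}}{l!}\sup_{D_n}|\partial^lw| .
\]

We now define the next state. In Case I, put $W_n'=W_n$ and $z_n=0$. In Case II, obtain $W'_n$ from $W_n$ by subtracting from $W_n(0;\xi)$ its linear Taylor term at $\xi=0$. That term commutes with rotation by $\pi/3$, so
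\[
W_n(0;\xi)\cdot\xi=W_n'(0;\xi)\cdot\xi-z_n|\xi|^2
\]
for a real number $z_n$. In both cases put $Z_{n+1}=Z_n+z_n$ and, for $\lambda\ge0$,
\[
H_n^\lambda(\xi)=\frac{\chi_n}{\lambda+(Z_n+z_n\chi_n)|\xi|^\alpha}-\frac{\chi_{n+1}}{\lambda+Z_{n+1}|\xi|^\alpha},\qquad H_n=H_n^0 .
\]
This function vanishes outside $D_n$ and for $|\xi|\le2r^{n+1}$. For $m\in\Gamma_{n+1}$ and $\xi\in D_{n+1}$, define $W_{n+1}=W_n'+\mathcal N_n$, where
\begin{equation}\label{rg}
\mathcal N_n(m;\xi)=\sum_{p\ge2}\ \sum_{m_1+\dots+m_p=m}W_n'(m_1;\xi)\prod_{i=1}^{p-1}H_n(\xi_i)\,W_n'(m_{i+1};\xi_i)\cdot\xi_i .
\end{equation}
Here $\xi_i=\xi+m_1+\dots+m_i$. In a nonzero term all the $\xi_i$ lie in $D_n$, so only $m_i\in\Gamma_n$ occur. The symmetry under $U$ is preserved. We will see in Section \ref{s44} that this step eliminates the frequencies of size $r^n$ from the resolvent equation.

Define
\[
\mathcal W_n=\sum_{m\in\Gamma_n}\Lambda^{\vartheta\cs_n(m)}|W_n(m)|_n,
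\]
and let $\mathcal E_n$ be the same sum over the $m$ that are not stored. Suppose that $\mathcal W_n=o(1)$. Then $|z_n|\le Z_n\Lambda^{-2\vartheta}$. So along an orbit on which this holds,
\begin{equation}\label{Z}
Z_l/Z_n=1+o(1)\quad\text{for }|l-n|\le2N .
\end{equation}
By Leibniz's rule, a term of \eqref{rg} has $|\cdot|_{n+1}$-norm at most $C^p\prod_i|W_n(m_i)|_n$. Call $\sum_i\cs_n(m_i)$ the cost of the term. Summing over $p$ and the $m_i$ shows that
\begin{equation}\label{tool}
\text{the terms of cost at least $a$ have total norm at most }\Lambda^{-\vartheta a}.
\end{equation}
The cost of a term is at least the cost of the word obtained by joining cheapest words for $m_1,\dots,m_p$. This word has at least two letters.

\subsection{A bounded orbit}

Let
\[
S=\sum_{i=0}^q\frac{(-1)^i}{(i!\,(q-i)!)^s}.
\]
In Case II, $S=0$. In Case I, $S>0$. Indeed, by Malmst\'en's formula, $\log(z!)$ is the cumulant function of an infinitely divisible law. Hence $(i!)^{1-s}=\E Y^i$ for a nonconstant random variable $Y>0$ (see \cite{Ber05}). Since $q$ is even, $q!\,S=\E(Y-Y')^q>0$, where $Y'$ is an independent copy of $Y$.

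In Case I put $\kappa_0=S$ and $\varpi_j=1$. In Case II put $\kappa_0=(\sqrt3/2)^q/q!$ and $\varpi_j=\exp((-1)^ji\pi/6)$. Finally, let
\[
\gamma=\kappa_0^{-1/q}\Lambda^{-1}.
\]

\begin{proposition}\label{orbit}
For $N$ large, there are $A_0,\dots,A_{N-1}$ with $|A_j|\asymp\gamma r^{js}$ for which the recursion is defined for all $n$, satisfies \eqref{Z}, and has the following properties.
\begin{enumerate}
\item[(i)] $\sum_m|W_n(m)|_n\le C\gamma$, and the $m$ that are not letters contribute $o(\gamma)$ to this sum.
\item[(ii)] There are $A_n\in E$ with $|\operatorname{Re}A_n|\asymp\gamma Z_nr^{ns}$ and $|W_n(k_n)-A_n|_n=o(\gamma)$.
\item[(iii)] In Case II, $Z_{n+1}\le(1-\gamma^2/C)Z_n$ for $n\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a sequence $y=(y_j)_{j\ge0}$ in $[-1,1]$, and put $A_j=\varpi_j\gamma\ee^{y_j}r^{js}$ for $j<N$. We first run a modified recursion. On reaching stage $j+2$, where $j\ge0$, we multiply the functions $W_{j+2}(uk_{j+N})$, $u\in U$, by a positive number. It is chosen so that $A_{j+N}:=W_{j+2}(k_{j+N};0)$ satisfies
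\begin{equation}\label{reset}
|A_{j+N}|=\gamma\ee^{y_{j+N}}Z_{j+2}\,r^{(j+N)s}.
\end{equation}
In Step 4 we choose $y$ so that all these numbers equal one.

We prove by induction on $n$ that
\begin{gather}
\mathcal E_n\le\Lambda^{-\delta},\qquad \mathcal W_n\le\Lambda^{-2\delta/3},\label{I1}\\
|W_n(k_j)-A_j|_n=o(\gamma r^{(j-n)s})\quad\text{for }n\le j\le n+N/2,\label{I2}
\end{gather}
and that, for $0\le j\le n-2$, the value before multiplication is
\begin{equation}\label{I3}
W_{j+2}(k_{j+N};0)=\pm(\varpi_j+o(1))\,\gamma\,\ee^{y_j+qy_{j+1}}Z_{j+2}\,r^{(j+N)s}.
\end{equation}
At stage $0$, a letter of depth $t$ has norm at most $C\Lambda^{-1-qt}$. The only initial letters that are not stored are the $uk_{N-1}$, and they contribute at most $C\Lambda^{-1/8}$ to $\mathcal E_0$. So the claims hold at stage $0$. Assume that they hold up to stage $n$.

\medskip
\emph{Step 1. Frequencies that are not stored.} Let $m\in\Gamma_{n+1}$ be nonzero and not stored at stage $n$. We have $|w|_{n+1}\le(1+o(1))r^{-s}|w|_n$ and $\Lambda^{q/N}=r^{-s}$. Also $\vartheta(q+\frac78)\ge q+\frac12$. So by Lemma \ref{words}(a), the weighted norm of $W_n(m)$ is multiplied by at most $(1+o(1))r^{s/(2q)}$ on passing to stage $n+1$.

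For $m=0$ the weight is unchanged. Taylor's formula gives
\[
|W_n'(0)|_{n+1}\le(1+o(1))|W_n(0)|_n\times\begin{cases}4r^{1-s}&\text{in Case I},\\16r&\text{in Case II}.\end{cases}
\]
By subadditivity and Lemma \ref{words}(a), $\mathcal N_n$ has weighted norm at most $C\mathcal W_n^2$.

So there is a constant $\theta_0<1$ with the following property. Before multiplication, the frequencies that were not stored at stage $n$ have total weighted norm at stage $n+1$ at most
\begin{equation}\label{step1}
\theta_0\mathcal E_n+C\mathcal W_n^2\le\Lambda^{-\delta}.
\end{equation}
This covers $\mathcal E_{n+1}$, as well as the newly stored letters.

\medskip
\emph{Step 2. Creation of a letter.} Suppose that $j=n-1\ge0$. We prove \eqref{I3} for this $j$. For $\sigma=(\mu,\nu)\in\{0,1\}\times\{0,\dots,q\}$, put $p_\sigma=\mu k_j-\nu k_{j+1}$. These points are distinct. We have $p_{(0,0)}=0$ and $p_{(1,q)}=\zeta_jk_{j+N}$. All the others satisfy
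\begin{equation}\label{range}
(1-o(1))r^{j+1}\le|p_\sigma|\le(1+o(1))r^j .
\end{equation}

Order the indices coordinatewise. For $\sigma<\sigma'$, let $\ell$ be the number of unit steps from $\sigma$ to $\sigma'$. Define $M_l(\sigma,\sigma')$ as a sum over the increasing unit-step paths from $\sigma$ to $\sigma'$. Each path contributes the product in \eqref{rg} with $\xi=p_\sigma$, with amplitude $A_j$ for the step $k_j$, with amplitude $-A_{j+1}$ for each step $-k_{j+1}$, and with $H_0+\dots+H_{l-1}$ in place of $H_n$.

Marking the intermediate points at which $H_l$ is used shows that $M_{l+1}$ is obtained from $M_l$ by \eqref{rg}, restricted to increasing chains of indices. By \eqref{range}, $H_l$ vanishes at all intermediate points when $l<j$. In particular $M_l=0$ if $l\le j$ and $\ell\ge2$.

Let $l_0=\max(0,j+2-\lfloor N/4q\rfloor)$. We claim that, for $l_0\le l\le j+2$ and $p_\sigma,p_{\sigma'}\in D_l$,
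\begin{equation}\label{model}
W_l(p_{\sigma'}-p_\sigma;p_\sigma)=M_l(\sigma,\sigma')+o(Z_jr^{js}\Lambda^{-\ell}).
\end{equation}
For $\ell=1$ this is \eqref{I2}. Let $\ell\ge2$ and $m=p_{\sigma'}-p_\sigma$. At the stages considered, $k_j$ has depth at most $1/(4q)$, so $r^{ls}\le\Lambda^{1/4}r^{js}$.

If $l_0=0$, then $W_{l_0}(m)=0$, because $m$ is not an initial letter by Lemma \ref{words}(c). If $l_0>0$, then $k_j$ has depth $t=1/(4q)-o(1)$ at stage $l_0$. The two special words of Lemma \ref{words}(c) cost at least $\ell+(q+\frac78)t$ and $\ell-\frac18+(2q-\frac18)t$, respectively. Hence $\cs_{l_0}(m)\ge\ell+\frac14+\frac1{5q}$. By \eqref{I1},
\[
|W_{l_0}(m;p_\sigma)|\le CZ_jr^{js}\Lambda^{-\ell-1/(10q)} .
\]

At each later step, Lemma \ref{words}(c) shows that every term of \eqref{rg} which is not an increasing chain costs at least $\ell+\frac12$. By \eqref{tool}, these terms add an error of at most $CZ_jr^{js}\Lambda^{-\ell-1/5}$. There are fewer than $N$ steps. The chain terms vanish except in the steps $l=j$ and $l=j+1$, where they multiply the relative errors by a constant. This proves \eqref{model}.

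We now compute $M_{j+2}((0,0),(1,q))$. At the intermediate points, $(H_j+H_{j+1})(p)=(1+o(1))/(Z_j|p|^\alpha)$. Put $h=r^{j+1}$, $a=\operatorname{Re}A_j$ and $a'=\operatorname{Re}A_{j+1}$. Consider the path that makes $i$ steps $-k_{j+1}$ before the step $k_j$. Up to negligible errors, its intermediate points are
\[
-h,\dots,-ih,\ (q-i)h,\dots,h .
\]
They contribute the factor $(-1)^i(i!\,(q-i)!)^{-s}(Z_jh^s)^{-q}$. The amplitudes contribute $(a')^qA_j$ if $i=0$, and $a(a')^{q-1}A_{j+1}$ if $i\ge1$. Therefore
\begin{equation}\label{birth}
\begin{split}
\zeta_jW_{j+2}(k_{j+N};0)={}&\frac{(a')^{q-1}}{(Z_jh^s)^q}\Big[\frac{a'A_j-aA_{j+1}}{(q!)^s}+S\,aA_{j+1}\Big]\\
&+o(Z_jr^{js}\Lambda^{-q-1}).
\end{split}
\end{equation}

In Case I the bracket equals $Saa'$. In Case II it is purely imaginary, and multiplication by $\bar\zeta_j$ puts it in the direction $\pm\varpi_j$. The lines spanned by $A_j$ and $A_{j+1}$ meet at an angle $\pi/3+o(1)$, so
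\[
|a'A_j-aA_{j+1}|=(\tfrac{\sqrt3}2+o(1))|A_j||A_{j+1}|,\qquad |a'|=(\tfrac{\sqrt3}2+o(1))|A_{j+1}| .
\]
In both cases \eqref{I3} follows, because $\kappa_0\gamma^q=\Lambda^{-q}=r^{Ns}$.

These errors do not accumulate as $j$ grows. The modulus is reset by \eqref{reset}. The direction of the main term in \eqref{birth} is exact, whatever the small errors in the directions of $A_j$ and $A_{j+1}$. By \eqref{I3}, the multiplier used in \eqref{reset} lies between $\ee^{-q-3}$ and $\ee^{q+3}$.

\medskip
\emph{Step 3. Stored letters.} Let $k_j$ be stored at stage $n+1$. Put $n_j=0$ if $j<N$, and $n_j=j-N+2$ otherwise. On $D_{n+1}$ we have
\[
W_{n+1}(k_j)=A_j+B_j+\sum_{l=n_j}^n\mathcal N_l(k_j),\qquad B_j=W_{n_j}(k_j)-A_j .
\]

The exceptional word of Lemma \ref{words}(b) does not arise from a nonzero term of $\mathcal N_l(k_j)$. If $l\ge j-N+2$, its nonempty proper subsums have modulus at least $(1-o(1))r^{j-N+1}$, so they lie outside $\Gamma_l$. The only other case is $l=0$, $j=N-1$. There the proper subsum containing the letter of index $-1$ is not an initial letter, by Lemma \ref{words}(c).

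So \eqref{tool} applies with the cost $\frac32+qt$, where $t$ is the depth of $k_j$ at stage $l$. Since $r^{ls}\le\Lambda^{qt}r^{js}$, we obtain
\[
\Big|\sum_{l=n_j}^n\mathcal N_l(k_j)\Big|_{n+1}\le CN\Lambda^{-4/3}r^{(j-n-1)s}.
\]
If $t'$ is the depth of $k_j$ at stage $n+1$, then $A_j$ and this sum both have norm at most $C\Lambda^{-1-qt'}$. Their weighted norm is thus at most $C\Lambda^{-\delta}$.

If $j<N$, then $B_j=0$. Otherwise $B_j(0)=0$, and Taylor's formula gives
\begin{equation}\label{B}
|B_j|_{n+1}\le Cr^{(1-s)(n+1-n_j)}|B_j|_{n_j}.
\end{equation}
By \eqref{step1} and Step 2, the weighted norm of $B_j$ at stage $n_j$ is at most $C\Lambda^{-\delta}$. By \eqref{B} and Lemma \ref{words}(a), the same holds at stage $n+1$. Summing over the stored letters gives $\mathcal W_{n+1}\le CN\Lambda^{-\delta}$, which proves \eqref{I1}.

Lemma \ref{words}(b) gives $\cs_{n_j}(k_j)=q+\frac78$ for $j\ge N$, so $|B_j|_{n_j}\le C\Lambda^{-q-3/4}$. If $j\le n+1+N/2$, then \eqref{B} yields
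\[
|B_j|_{n+1}\le Cr^{N/2}\Lambda^{-3/4}r^{(j-n-1)s}.
\]
Since $r^{N/2}\le\Lambda^{-q/2}$, this proves \eqref{I2} and completes the induction.

\medskip
\emph{Step 4. Choice of $y$.} By \eqref{I3}, the modulus before multiplication is
\[
\gamma\exp\big(y_j+qy_{j+1}+\eta_j(y)\big)Z_{j+2}\,r^{(j+N)s},\qquad|\eta_j(y)|\le1 .
\]
Each $\eta_j$ is a continuous function of finitely many coordinates of $y$, because the series \eqref{rg} converge uniformly. Define
\[
y'_0=0,\qquad y'_{j+1}=\big(y_{j+N}-y_j-\eta_j(y)\big)/q .
\]
The map $y\mapsto y'$ is continuous from the compact convex set $[-1,1]^{\mathbb N}$ into itself. By the Schauder--Tychonoff theorem it has a fixed point. For this $y$ every multiplier equals one, so the orbit is that of the unmodified recursion.

Property (ii) follows from \eqref{reset}, \eqref{I2} and \eqref{I3}. For (i), use \eqref{I2} for the letters of index at most $n+N/2$. Every other $m$ has $\cs_n(m)\ge2$, so these contribute at most $\Lambda^{-2\vartheta}=o(\gamma)$.

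\medskip
\emph{Step 5. The diffusivity in Case II.} The number $z_{n+1}$ is determined by the linear part of $\mathcal N_n(0;\xi)$. By \eqref{tool}, terms of cost at least $3$ contribute $o(\gamma^2Z_n)$. In any other term, $p=2$ and $m_1=-m_2$ is a letter. It must have index $n$, since $H_n$ vanishes near the letters of larger index. By \eqref{I2}, we may replace the amplitudes by constants. So $-z_{n+1}|\xi|^2$ is, up to $o(\gamma^2Z_n)|\xi|^2$, the quadratic part of
\[
-\sum_{u\in U}(uA_n\cdot\xi)\,\frac{uA_n\cdot(uk_n+\xi)}{Z_n|uk_n+\xi|^2}.
\]
Summing over the six rotations gives
\[
z_{n+1}=\frac{3\big(|A_n|^2-2(A_n\cdot k_n)^2r^{-2n}\big)}{Z_nr^{2n}}+o(\gamma^2Z_n)
=-\big(\tfrac32+o(1)\big)\ee^{2y_n}\gamma^2Z_n .
\]
This proves (iii).
\end{proof}

\subsection{The resolvent}\label{s44}

Let $b$ be given by \eqref{drift} and Proposition \ref{orbit}, and let $X$ solve \eqref{sde} in $E$. Let $\mathsf T$ be an independent exponential time of rate $\lambda_n=Z_nr^{n\alpha}$, where $n\ge1$. For $|\omega|\le r^n$ put
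\[
\Phi_{n,\omega}(x)=\E_x\,\ee^{i\omega\cdot(X_{\mathsf T}-x)}.
\]

\begin{proposition}\label{res}
The function $\Phi_{n,\omega}$ is an absolutely convergent series $\sum_{m\in\Gamma}\hat\Phi(m)\ee^{im\cdot x}$, and
\begin{equation}\label{R1}
\big\|\Phi_{n,\omega}-(1+|r^{-n}\omega|^\alpha)^{-1}\big\|_0\le C\gamma|r^{-n}\omega| .
\end{equation}
If $\omega=r^n/2$, then
\begin{equation}\label{R2}
|\hat\Phi(k_n)|\asymp\gamma,\qquad\sum_{0<|m-k_n|\le r^n/4}|\hat\Phi(m)|=o(\gamma).
\end{equation}
\end{proposition}

\begin{proof}
Put $\lambda=\lambda_n$. For $l\le n$, define $W_l^\lambda$ by the same recursion from the same initial state, with $H_l^\lambda$ in place of $H_l$. We keep the numbers $Z_l$, and we subtract the same linear terms as for $\lambda=0$. Put
\[
\Delta_l=\frac1{Z_lr^{ls}}\sum_m\sup_{D_l}|W_l^\lambda(m)-W_l(m)|,\qquad\rho_l=\frac{\lambda}{Z_lr^{l\alpha}}\le1 .
\]
We have $Z_lr^{ls}|\xi||H_l^\lambda-H_l|\le C\rho_l$. As long as $\Delta_l\le\gamma$, Proposition \ref{orbit}(i) gives
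\[
\Delta_{l+1}\le(1+o(1))r^{-s}\Delta_l+C\gamma^2\rho_l .
\]
Since $\rho_{l+1}=(1+o(1))r^{-s-1}\rho_l$, it follows that $\Delta_l\le C\gamma^2$ for all $l\le n$.

We work in $\ell^1(\omega+\Gamma)$, with norm $\|\cdot\|_1$. On functions supported in $D_l$, let $\bW_l$ be the operator which sends $\delta_\xi$ to $\sum_m(W_l^\lambda(m;\xi)\cdot\xi)\delta_{\xi+m}$, restricted to $D_l$. Define $\bW'_l$ in the same way from the subtracted functions. Then
\begin{equation}\label{Wbound}
\|\bW_l\phi\|_1+\|\bW_l'\phi\|_1\le C\gamma Z_lr^{ls}\|\xi\phi\|_1 .
\end{equation}
Formula \eqref{rg} says that $\bW_{l+1}$ is the restriction of $(1-\bW'_lH_l^\lambda)^{-1}\bW'_l$ to $D_{l+1}$.

Put $f=\lambda\delta_\omega$ and $G_l=\chi_l/(\lambda+Z_l|\xi|^\alpha)$. We solve
\begin{equation}\label{level}
\phi_l=G_l(f+\bW_l\phi_l)
\end{equation}
by descending induction on $l$. For $l=n$, the operator $G_n\bW_n$ has norm at most $C\gamma$, so
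\begin{equation}\label{top}
\phi_n=G_nf+G_n\bW_nG_nf+O(\gamma^2|r^{-n}\omega|),\qquad\|\xi\phi_n\|_1\le C|\omega| .
\end{equation}

Given $\phi_{l+1}$, note that $H_l^\lambda f=0$, and put
\[
\varphi=f+(1-\bW_l'H_l^\lambda)^{-1}\bW_l'\phi_{l+1},\qquad\phi_l=\phi_{l+1}+H_l^\lambda\varphi .
\]
Then $\varphi=f+\bW_l'\phi_l$. On $D_{l+1}$ we also have $\varphi=f+\bW_{l+1}\phi_{l+1}$, so that $\phi_{l+1}=G_{l+1}\varphi$. By the definition of $H_l^\lambda$,
\[
\big(\lambda+(Z_l+z_l\chi_l)|\xi|^\alpha\big)\phi_l=\chi_l(f+\bW_l'\phi_l).
\]
Since $\bW_l=\bW_l'-z_l|\xi|^\alpha$, this is \eqref{level}.

By \eqref{Wbound},
\[
\|\xi\phi_l\|_1\le(1+C\gamma)\|\xi\phi_{l+1}\|_1,\qquad\|\phi_l-\phi_{l+1}\|_1\le C\gamma r^{-l}\|\xi\phi_{l+1}\|_1 .
\]
As $r(1+C\gamma)<1/2$, we get $\|\phi_0-\phi_n\|_1\le C\gamma|r^{-n}\omega|$. Moreover $\phi_0=\phi_n$ for $|\xi|\le2r^n$.

For $l=0$, equation \eqref{level} shows that $|\xi|^\alpha\phi_0\in\ell^1$, and that $v(x)=\sum_\xi\phi_0(\xi)\ee^{i\xi\cdot x}$ solves
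\[
\lambda v+(-\Delta)^{\alpha/2}v-b\cdot\nabla v=\lambda\ee^{i\omega\cdot x}.
\]
Dynkin's formula, applied term by term, gives $v(x)=\E_x\ee^{i\omega\cdot X_{\mathsf T}}$. Thus $\hat\Phi(m)=\phi_0(\omega+m)$, and \eqref{R1} follows from \eqref{top}.

Let $\omega=r^n/2$ and $|m-k_n|\le r^n/4$. Then $|\omega+m|\le2r^n$. Up to an error of $\ell^1$-norm $O(\gamma^2)$,
\[
\hat\Phi(m)=\lambda G_n(\omega)G_n(\omega+m)\,W_n(m;\omega)\cdot\omega .
\]
The only letter among these $m$ is $k_n$. So \eqref{R2} follows from Proposition \ref{orbit}(i) and (ii).
\end{proof}

\section{Homogenization results}\label{s5}

\subsection{Homogenization}

With $\mu_0$ and $\mu'$ as in Section \ref{s3}, set
\begin{equation}\label{coef}
\bar b=\mu_0(b),\quad\bar e=\mu_0(e),\quad\bar C=\mu_0(c)+\mu'(b),\quad\bar E=\mu_0(g)+\mu'(e).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{pos}}]
Put $\kappa=\e^{\alpha-1}$ and $T=t\e^{-\alpha}$, so that $\e T=t/\kappa$. Let $X$ have drift $b+\kappa c$. By scaling and the Feynman--Kac formula,
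\[
u^\e(t,x)=\E_{x/\e}\Big[u_0(\e X_T)\exp\Big(\e\int_0^T(e+\kappa g)(X_{t'})\,dt'\Big)\Big].
\]
By Lemma \ref{resp},
\[
\mu_\kappa(b+\kappa c)=\bar b+\kappa\bar C+o(\kappa),\qquad\mu_\kappa(e+\kappa g)=\bar e+\kappa\bar E+o(\kappa).
\]
Hence
\begin{gather*}
\e X_T=\e X_0+\e L_T+t(\bar b/\kappa+\bar C)+R_1,\\
\e\int_0^T(e+\kappa g)(X_{t'})\,dt'=t(\bar e/\kappa+\bar E)+R_2 .
\end{gather*}
Since $\e\sqrt T=\e^{1-\alpha/2}\sqrt t$, Lemma \ref{fluct} shows that $\E\,\ee^{2|R_i|}\to1$. This is uniform in the starting point and locally uniform in $t$. Finally, $\e L_T$ has the law of $L_t$, and $u_0$ is bounded and uniformly continuous. The theorem follows.
\end{proof}

\subsection{Failure of homogenization}

\begin{proof}[\textbf{Proof of Theorem \ref{neg}}]
Take the drift \eqref{drift} given by Proposition \ref{orbit}, and fix $N$ large. Its frequencies are algebraic, and $\|b\|_0\le C\gamma$ is as small as we wish. In higher dimension, let $b$ depend on and act on the first $\dim E$ coordinates only. These coordinates then solve the same SDE in $E$, so we may assume that $\R^d=E$.

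Put $\e_n=r^n$ and $\Phi_n=\Phi_{n,\e_n/2}$. By Proposition \ref{res}, $|\Phi_n|\ge1/2$ everywhere, and $\Phi_n$ has a Fourier coefficient of modulus at least $\gamma/C$ at a nonzero frequency.

(i) Suppose that \eqref{hom} holds. Put $\Theta_n=\lambda_nT_{\e_n}$ and
\[
f_n(t,x)=\E_x\exp\big(\tfrac i2\e_n(X_{tT_{\e_n}}-x)_1\big).
\]
Then
\[
\Phi_n(x)=\int_0^\infty\Theta_n\ee^{-\Theta_nt}f_n(t,x)\,dt .
\]
If $\Theta_n$ is bounded below along a subsequence, then \eqref{hom} shows that, along this subsequence, $\Phi_n$ differs from a constant by a quantity tending uniformly to zero. This contradicts \eqref{R2}.

Otherwise $\Theta_n\to0$. By the Markov property, $\|f_n(t,\cdot)\|_0$ is nonincreasing in $t$. Hence $\limsup\|\Phi_n\|_0\le\ee^{-t\operatorname{Re}\Psi(\xi)}$ for every $t$, where $\xi$ is half the first basis vector. So $\Phi_n\to0$, which contradicts $|\Phi_n|\ge1/2$.

(ii) In Case I we have $\lambda_n=\e_n^\alpha$, and so
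\[
\int_0^\infty\ee^{-t}u^{\e_n}(t,x)\,dt=u_0(x)\Phi_n(x/\e_n).
\]
If $u^\e\to a(t)u_0$ pointwise, then $\Phi_n(\cdot/\e_n)$ converges boundedly to a constant. Take a Schwartz function $w$ with $\hat w$ supported in $[-\frac14,\frac14]$ and $\hat w(0)=1$. Then $\int\Phi_n(x/\e_n)\ee^{-ix}w(x)\,dx\to0$. But this integral equals $\sum_m\hat\Phi(m)\hat w(1-m/\e_n)$, whose modulus is at least $\gamma/C$ by \eqref{R2}.

(iii) By \eqref{R1}, $|1-\Phi_{n,\omega}|\le C|r^{-n}\omega|$ for $|\omega|\le r^n$. The truncation inequality for characteristic functions gives
\[
\sup_x\P_x(|X_{\mathsf T}-x|>Kr^{-n})\le C/K .
\]
Let $\sigma$ be the exit time from the ball of radius $2Kr^{-n}$ about $x$. By the strong Markov property and the lack of memory of $\mathsf T$, we have $(1-C/K)\,\P_x(\sigma<\mathsf T)\le C/K$. Therefore
\[
\sup_x\P_x(\sigma\le1/\lambda_n)\le C/K .
\]
By Proposition \ref{orbit}(iii), $\lambda_n\le Cr^{n/\nu}$ for some $\nu<1/2$. Given $t\ge1$, take the least $n\ge1$ with $1/\lambda_n\ge t$. Since $\lambda_{n+1}\asymp\lambda_n$, we have $r^{-n}\le C\lambda_n^{-\nu}\le Ct^\nu$. This proves (iii).
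\end{proof}

\appendix

\section{Proof of an auxiliary result}\label{app}

\begin{proof}[\textbf{Proof of Lemma \ref{words}}]
Group the letters of a word by index. The units attached to a given index add up to an element of $\Z[\zeta]$, which we call a \emph{digit}. Let $\|a\|$ be the least number of units with sum $a$. This is the norm whose unit ball is the convex hull of $U$, so $|a|\le\|a\|\le1.16|a|$. A shortest representation of $a$ uses at most two different units.

Given digits $a_0,a_1,\dots$ attached to $k_j,k_{j+1},\dots$, put $\tilde a_0=a_0$ and $\tilde a_i=q\tilde a_{i-1}+a_i$. By \eqref{rel},
\begin{equation}\label{carry}
\sum_{l\le i}a_lk_{j+l}=\tilde a_ik_{j+i}+\sum_{l<i}\tilde a_l\zeta_{j+l}k_{j+l+N}.
\end{equation}

(a) The case $m=0$ is clear. Take a cheapest word for $m\ne0$, and let $a_i$ be its digit at depth $i/N$. The word has exactly $\|a_i\|$ letters of that depth.

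First, $\|a_i\|<6q$ for $i\ge1$. Otherwise there are $3q$ equal letters of some depth $t>0$. By \eqref{rel}, they can be replaced by three letters of depth $t-1/N$ and three of depth less than $t+1$. The cost changes by at most
\[
-3q(1+t)+3(1+t)+3(2+t)+2q<0,
\]
which contradicts minimality.

Next we show that $a_0=0$. We have $|m|\le6r^3|k_{n-2}|$. The bound on the other digits therefore gives $|a_0|\le7$. Then \eqref{carry} with $i=2$ gives $|\tilde a_2|\le7$, so $\|\tilde a_2\|\le8$. Suppose that $a_0\ne0$.

If $\tilde a_1=0$, then \eqref{carry} with $i=1$ replaces $(q+1)\|a_0\|$ letters by $\|a_0\|$ letters of depth one. The cost changes by at most $-(q-1)\|a_0\|+\psi(1)\le-\frac18$.

If $\tilde a_1\ne0$, put $B=\|a_0\|+\|\tilde a_1\|\ge2$. The number of letters of the first three depths is
\[
\|a_0\|+\|\tilde a_1-qa_0\|+\|\tilde a_2-q\tilde a_1\|\ge(q-1)B-8 .
\]
Replace them by the right side of \eqref{carry} with $i=2$, which adds at most $3B+9+q$ to the cost. The total change is at most $-(q-4)B+17+q<0$.

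Both cases contradict minimality. So the word has no letter of depth zero, and it is also a word at stage $n+1$. There every depth is smaller by $1/N$. The cost drops by at least $(q+\frac78)/N$ if the word has two or more letters, or if it is a single letter of depth greater than one. In the remaining case $m$ is stored at stage $n$.

(b) A word with at least $q+2$ letters costs at least $q+2\ge\frac32+qt$. Consider a word with at most $q+1$ letters. Let $i$ be the least index with a nonzero digit $a$. If $a$ is not a unit, then $|a|\ge\sqrt3$, and the sum has modulus at least $r^i/2$.

If $a$ is a unit, there are at most $q$ letters of larger index. The component of such a letter in the direction of $-ak_i$ is at most $r^{i+1}$. It is at most $(\frac12+o(1))r^{i+1}$ unless the letter is $-ak_{i+1}$. So either the word is $a(k_i-qk_{i+1})$, or its sum has modulus at least $r^{i+1}/3$. The first possibility is the exceptional word.

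In all other cases $r^j\ge r^{i+1}/3$, so $i\ge j-1$. The cost is then at least $2+(q-\frac18)(t-1/N)\ge\frac32+qt$.

(c) We first prove the following claim. If $\sum_{l\ge0}a_lk_{j'+l}=0$, where $a_0\ne0$ and all $|a_l|\le3q$, then $a_l\ne0$ for some $l\ge N-2$.

By \eqref{carry} and induction, for $i\le N-3$,
\[
|\tilde a_i|\le\frac{3qr}{1-r}+5r^{N-i}\le4 .
\]
If $a_l=0$ for all $l\ge N-2$, the same computation gives $|\tilde a_{N-3}|\le5r^3$, so $\tilde a_{N-3}=0$. Then $\sum_{l<N-3}\tilde a_l\zeta_{j'+l}k_{j'+l+N}=0$. This is impossible, because the first term is larger than the sum of the others. The claim follows.

A word with sum $m$ and cost less than $\ell+\frac12$ has at most $\ell$ letters. If its digits are $\mu$ and $-\nu$, at the indices $j$ and $j+1$, it is the first word described in (c). Otherwise the claim applies to the difference of the digits. It shows that the word contains a letter of depth at least $1-2/N$. The cost is then at least the number of letters plus $q-\frac18-o(1)$. This forces a single letter and $\ell=q+1$.

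Finally, if $2\le\ell\le q$, then $(1-o(1))r^{j+1}\le|m|\le(1+o(1))r^j$. A letter equal to $m$ would have index $j$ or $j+1$, and this contradicts the claim.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{AV25} S. Armstrong and V. Vicol. Anomalous diffusion by fractal homogenization. \emph{Ann. PDE} 11, 2025.
\bibitem{BCFS03} V. Bach, T. Chen, J. Fr\"ohlich and I. M. Sigal. Smooth Feshbach map and operator-theoretic renormalization group methods. \emph{J. Funct. Anal.} 203, 2003.
\bibitem{BO03} G. Ben Arous and H. Owhadi. Multiscale homogenization with bounded ratios and anomalous slow diffusion. \emph{Comm. Pure Appl. Math.} 56, 2003.
\bibitem{BLP78} A. Bensoussan, J.-L. Lions and G. Papanicolaou. \emph{Asymptotic Analysis for Periodic Structures}. North-Holland, 1978.
\bibitem{Ber05} C. Berg. On powers of Stieltjes moment sequences, I. \emph{J. Theoret. Probab.} 18, 2005.
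\bibitem{BJ07} K. Bogdan and T. Jakubowski. Estimates of heat kernel of fractional Laplacian perturbed by gradient operators. \emph{Comm. Math. Phys.} 271, 2007.
\bibitem{BGK99} J. Bricmont, K. Gaw\c{e}dzki and A. Kupiainen. KAM theorem and quantum field theory. \emph{Comm. Math. Phys.} 201, 1999.
\bibitem{BK91} J. Bricmont and A. Kupiainen. Random walks in asymmetric random environments. \emph{Comm. Math. Phys.} 142, 1991.
\bibitem{CCKW21} X. Chen, Z.-Q. Chen, T. Kumagai and J. Wang. Periodic homogenization of nonsymmetric L\'evy-type processes. \emph{Ann. Probab.} 49, 2021.
\bibitem{CWY26} X. Chen, J. Wang and K. Yin. Stochastic homogenization of diffusions in turbulence driven by non-local symmetric L\'evy operators. arXiv:2602.17339.
\bibitem{CZ18} Z.-Q. Chen and X. Zhang. Heat kernels for time-dependent non-symmetric stable-like operators. \emph{J. Math. Anal. Appl.} 465, 2018.
\bibitem{DFS21} D. Dolgopyat, B. Fayad and M. Saprykina. Erratic behavior for 1-dimensional random walks in a Liouville quasi-periodic environment. \emph{Electron. J. Probab.} 26, 2021.
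\bibitem{Fog98} H. C. Fogedby. L\'evy flights in quenched random force fields. \emph{Phys. Rev. E} 58, 1998.
\bibitem{Fra07} B. Franke. A functional non-central limit theorem for jump-diffusions with periodic coefficients driven by stable L\'evy-noise. \emph{J. Theoret. Probab.} 20, 2007.
\bibitem{HMS11} M. Hairer, J. C. Mattingly and M. Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab. Theory Related Fields} 149, 2011.
\bibitem{HDS} Q. Huang, J. Duan and R. Song. Homogenization of nonlocal partial differential equations related to stochastic differential equations with L\'evy noise. \emph{Bernoulli} 28, 2022.
\bibitem{Koc04} H. Koch. A renormalization group fixed point associated with the breakup of golden invariant tori. \emph{Discrete Contin. Dyn. Syst.} 11, 2004.
\bibitem{Koz78} S. M. Kozlov. Averaging of differential operators with almost periodic rapidly oscillating coefficients. \emph{Mat. Sb.} 107, 1978.
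\bibitem{Koz83} S. M. Kozlov. Reducibility of quasiperiodic differential operators and averaging. \emph{Trudy Moskov. Mat. Obshch.} 46, 1983.
\bibitem{She15} Z. Shen. Convergence rates and H\"older estimates in almost-periodic homogenization of elliptic systems. \emph{Anal. PDE} 8, 2015.
\bibitem{Sin99} Ya. G. Sinai. Simple random walks on tori. \emph{J. Stat. Phys.} 94, 1999.
\bibitem{SZ06} A.-S. Sznitman and O. Zeitouni. An invariance principle for isotropic diffusions in random environment. \emph{Invent. Math.} 164, 2006.
\bibitem{ZKO82} V. V. Zhikov, S. M. Kozlov and O. A. Oleinik. Averaging of parabolic operators with almost periodic coefficients. \emph{Mat. Sb.} 117, 1982.
\end{thebibliography}
}

\end{document}
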